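\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\om}{\omega}
\begin{document}
\title{Rates of approximation and pluripolarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasianalytic functions, Gevrey classes, pluripolar sets, lacunary series}
\subjclass[2020]{Primary: 26E10, 32U20; secondary: 32U15, 41A25}
\begin{abstract}
We determine, in all dimensions, exactly which rates of trigonometric approximation, and which Denjoy--Carleman classes, force the graph or the image of a mapping of a torus to be pluripolar. In particular, quasianalytic functions in the sense of Beurling have pluripolar graphs, and for $m<n$ all $m$-dimensional submanifolds of $\C^n$ of Gevrey order $s$ are pluripolar if and only if $ms\le n$.
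\end{abstract}
\maketitle

\section{Introduction}
A subset of $\C^n$ is {\it pluripolar} when it lies in the $-\infty$ set of a plurisubharmonic function $u\not\equiv-\infty$. Let $S$ be the unit circle, fix integers $1\le m<n$, and put $N=n-m$, $\theta=N/m$. We ask how regular a mapping $f:S^m\to\C^N$ must be in order that its graph
$$\Gamma_f=\{(z,f(z)):\,z\in S^m\}\subset\C^n$$
be pluripolar. We ask the same about the image of $F:S^m\to\C^n$.

Diederich and Forn\ae ss \cite{DF} showed that $C^\infty$ smoothness is not enough. Coman, Levenberg and Poletsky \cite{CLP} proved that for $m=1$, $n=2$ it suffices that $f$ be quasianalytic in the sense of Bernstein or Denjoy, or belong to a Gevrey class $G\{L_j\}$ with $L_j=o(j^2)$. Imomkulov and Ibragimov treated Gonchar's quasianalytic class \cite{II1} and Denjoy's class in several variables \cite{II2}. Eroshkin \cite{E} proved that a totally real $m$-dimensional submanifold of Gevrey order $s$ is pluripolar if $ms<n$. He also announced that his underlying entropy estimate is sharp, which does not by itself give non-pluripolar examples.

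All these conditions are only sufficient. We give necessary and sufficient ones. A {\it weight} is any nondecreasing function $\om:(0,\infty)\to[1,\infty)$. Let $E_t(f)$ be the uniform distance from $f$ to the trigonometric polynomial mappings of degree at most $t$. The class $\B(\om)$ consists of the continuous mappings on $S^m$ such that
$$E_t(f)\le Ce^{-c\,\om(ct)},\quad t>0,$$
with constants $C,c>0$ depending on $f$. We set
$$\om_*(t)=t\inf_{0<r\le t}\frac{\om(r)}r.$$

\begin{Theorem}\label{T:int}
Let $\om$ be a weight.

(a) The set $F(S^m)$ is pluripolar for every $F:S^m\to\C^n$ in $\B(\om)$ if and only if
\begin{equation}\label{e:int}
\int_1^\infty\frac{\om_*(t)}{t^{1+m/n}}\,dt=\infty.
\end{equation}

(b) If $2m\le n$, then $\Gamma_f$ is pluripolar for every $f:S^m\to\C^N$ in $\B(\om)$ if and only if \eqref{e:int} holds.
\end{Theorem}

For graphs over the circle in $\C^2$ the exact condition is thus $\int^\infty\om_*(t)t^{-3/2}dt=\infty$. The sufficient condition of \cite[Proposition 5.1]{CLP} is, in essence, $\limsup\om_*(t)/\sqrt t=\infty$, and we took the function $\om_*$ from there. Part (b) is false whenever $2m>n$. The criterion for graphs which holds in all dimensions is the following.

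\begin{Theorem}\label{T:perm}
Let $\om$ be a weight. The graph of every $f:S^m\to\C^N$ in $\B(\om)$ is pluripolar if and only if
\begin{equation}\label{e:perm}
\sum_{k=1}^\infty2^{-k}\,\om\big(2^{k+\theta\pi(k)}\big)=\infty
\end{equation}
for every permutation $\pi$ of the positive integers.
\end{Theorem}

Our first corollary concerns Beurling's quasianalytic class (see \cite[Ch.~VII]{Ko}), which contains those of Bernstein and of Denjoy.

\begin{Corollary}\label{C:beur}
If $f:S^m\to\C^N$ is continuous and $\sum_{t=1}^\infty t^{-2}\log E_t(f)=-\infty$, then $\Gamma_f$ is pluripolar.
\end{Corollary}

The theorems also settle the question for classes defined by bounds on derivatives (see Section \ref{S:def} for the notation).

\begin{Corollary}\label{C:gev}
(a) Theorems \ref{T:int} and \ref{T:perm} hold with any Denjoy--Carleman class $C\{M_j\}$ in place of $\B(\om)$, and with $\om=\om_M$.

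(b) Let $L_j/j$ be nondecreasing. If $\sum L_j^{-m/n}=\infty$, then every $F:S^m\to\C^n$ in $G\{L_j\}$ has pluripolar image. If $\sum L_j^{-m/n}<\infty$, then some $f:S^m\to\C^N$ in $G\{L_j\}$, which extends holomorphically to the unit polydisk, has non-pluripolar graph.

(c) All $m$-dimensional submanifolds of $\C^n$ of Gevrey order $s\ge1$ are pluripolar if and only if $ms\le n$.
\end{Corollary}

For example, all graphs over $S$ in $\C^2$ are pluripolar when $L_j=j^2\log^2(j+2)$, and this fails for $L_j=j^2\log^{2+\varepsilon}(j+2)$.

Section \ref{S:def} collects definitions and known facts. In Section \ref{S:crit} we expand a Vandermonde determinant and attach a sequence of frequencies to each non-pluripolar image. In Section \ref{S:lac} we go the other way and build non-pluripolar images from lacunary series, by computing a determinant modulo $2$. The theorems are proved in Sections \ref{S:im} and \ref{S:gr}, and the corollaries in Section \ref{S:cor}.

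Our upper estimates are in the spirit of the determinant method of Bombieri and Pila \cite{BP}. Determinants of Taylor coefficients of lacunary and random series were used by Comte and Yomdin \cite{CY} to count zeros. The computation modulo $2$ is related to the digit principle of function field arithmetic \cite{Co}.

\section{Basic definitions and facts}\label{S:def}
The degree of a trigonometric polynomial $\sum c_az^a$, $a\in\mathbb Z^m$, is the largest $\|a\|=\max|a_i|$ with $c_a\ne0$. For a multi-index $e\ge0$ we write $|e|$ for the sum of its entries. The letters $C,c$ denote positive constants whose values may change.

Since $\om$ is nondecreasing,
\begin{equation}\label{e:star}
\om_*(t)=\inf_{r>0}\om(r)\max\{1,t/r\}.
\end{equation}
So $\om_*$ is nondecreasing, and \eqref{e:int} is equivalent to $\sum_{j\ge1}x_j=\infty$, where
$$x_j=2^{-j}\om_*(t_j),\qquad t_j=2^{(1+\theta)j}=2^{jn/m}.$$

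Let $M_j>0$ and $M_j^{1/j}\to\infty$. The class $C\{M_j\}$ consists of the smooth mappings on $S^m$ whose derivatives of order $j$ in the angular variables have $L^2$ norm at most $C^{j+1}M_j$. Its associated weight is
$$\om_M(t)=\max\Big\{1,\ \sup_{j\ge0}\log(t^j/M_j)\Big\}.$$
The Gevrey class $G\{L_j\}$ corresponds to $M_0=1$, $M_j=L_j^j$, and Gevrey order $s$ means $L_j=j^s$. The Fourier coefficients of $F\in C\{M_j\}$ are $O(e^{-\om_M(c\|a\|)})$, and $\om_M(t)/\log t\to\infty$. Summing over $\|a\|>t$ we get $E_t(F)\le Ce^{-\om_M(ct)/2}$. Thus $C\{M_j\}\subset\B(\om_M)$.

We call a mapping {\it $\om$-lacunary} if its components have the form
\begin{equation}\label{e:lac}
F_\ell(z)=\sum_{i=1}^m\sum_{p=0}^\infty c_{\ell ip}\,z_i^{2^p},\qquad \sum_{i,p}|c_{\ell ip}|\,e^{\om(2^p)}<\infty.
\end{equation}
Such a mapping satisfies $E_t(F)\le Ce^{-\om(t)}$. If $\om=\om_M$, its derivatives of order $j$ are bounded by $CM_j$, so it belongs to $C\{M_j\}$.

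\begin{Lemma}\label{L:dec}
Let $\om$ be unbounded and $F\in\B(\om)$. There are an integer $\kappa\ge1$, a number $\delta>0$ and trigonometric polynomial mappings $h_p$ such that
$$F=\sum_{p\ge0}h_p,\qquad\deg h_p\le\kappa2^p,\qquad\sum_{p\ge0}\|h_p\|_{S^m}\,e^{\delta\om(2^p)}<\infty.$$
\end{Lemma}
\begin{proof}
Let $p_0=0$, and let $p_{j+1}$ be the least integer with $\om(2^{p_{j+1}})\ge2\om(2^{p_j})$. Choose $g_j$ of degree at most $2^{p_j}/c$, with $g_0=0$, so that $\|F-g_j\|_{S^m}\le Ce^{-c\om(2^{p_j})}$. Put $h_p=g_{j+1}-g_j$ if $p=p_{j+1}-1$, and $h_p=0$ for the other $p$. For $p=p_{j+1}-1$ we have $\om(2^p)<2\om(2^{p_j})$. Since $\om(2^{p_j})\ge2^j$, we may take $\delta=c/4$.
\end{proof}

When $F=(z,f)$ we apply the lemma to $f$ and add $(z,0)$ to $h_0$. Then the first $m$ components of $h_p$ vanish for $p\ge1$.

The only fact about the size of polynomials on pluripolar sets that we need is the following (see \cite{AT}). A compact set $X\subset\C^n$ is pluripolar if and only if for every $\varepsilon>0$ there is a nonconstant polynomial $P$ with
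\begin{equation}\label{e:AT}
\|P\|_X\le\varepsilon^{\deg P}\|P\|_{S^n}.
\end{equation}

The Mahler measure of a polynomial is $\mathcal M(P)=\exp\int\log|P(\xi)|\,d\xi$, where $d\xi$ is the normalized Haar measure on the unit torus. It is multiplicative and at most the $L^2$ norm $\|P\|_2$. By \cite{Ma}, the maximum of $|P|$ on the torus is at most $2^{q}\mathcal M(P)$, where $q$ is the sum of the degrees of $P$ in the separate variables. The next fact is also well known.

\begin{Lemma}\label{L:mah}
Let $P$ be a polynomial with integer coefficients, let $\mu$ be the exponent of one of its monomials, and let $\rho_i\ge0$. Then $\xi\mapsto P(\rho_1\xi_1,\rho_2\xi_2,\dots)$ has Mahler measure at least $\rho^\mu$.
\end{Lemma}
\begin{proof}
We may discard the variables with $\rho_i=0$ and write $\rho=e^x$. We may also assume that $\mu$ is a vertex of the Newton polytope of $P$, since $\langle x,\cdot\rangle$ attains its maximum at a vertex. Choose $v$ so that $\langle v,\cdot\rangle$ is maximal on the polytope only at $\mu$. The function
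$$\psi(t)=\int\log|P(e^{x+tv}\xi)|\,d\xi-\langle x+tv,\mu\rangle$$
is convex. As $t\to+\infty$ it tends to the logarithm of the modulus of a nonzero integer. Hence it is nonincreasing and $\psi(0)\ge0$.
\end{proof}

\section{A criterion for pluripolarity}\label{S:crit}
Throughout the paper $D=d^n$, and $b$ runs over $\{0,\dots,d-1\}^n$. For a compact set $X\subset\C^n$ let
$$V_d(X)=\max\big\{|\det[w_i^b]_{b,i}|:\ w_1,\dots,w_D\in X\big\}.$$
The following lemma is a variant of the theorem of Levenberg and Taylor \cite{LT} on sets of zero transfinite diameter.

\begin{Lemma}\label{L:vdm}
If $X$ is not pluripolar, then $V_d(X)\ge e^{-CDd}$ for all $d$. If $X$ is pluripolar, then $(Dd)^{-1}\log V_d(X)\to-\infty$.
\end{Lemma}
\begin{proof}
In the first case $\|P\|_{S^n}\le C^{\deg P}\|P\|_X$ for all $P$, with $C\ge1$. The leading $k\times k$ minor is a polynomial in $w_k$ of degree at most $nd$, and one of its coefficients is the preceding minor. Choosing the points one at a time, we get $V_d(X)\ge C^{-nDd}$.

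In the second case we may dilate $X$ into the unit polydisk. Take $\varepsilon<1$ and $P$ of degree $q$ as in \eqref{e:AT}, and let $j=\lfloor d/2q\rfloor$. The products $P^jQ$, where $Q$ has degree less than $d/2$ in each variable, form a subspace of dimension at least $2^{-n}D$ in the span of the monomials $w^b$. By the properties of the Mahler measure,
$$\|P^jQ\|_X\le\varepsilon^{jq}\|P^j\|_{S^n}\|Q\|_{S^n}\le\varepsilon^{jq}2^{nd}\|P^jQ\|_2.$$
Replace the monomials $w^b$ by an orthonormal basis of their span which contains a basis of this subspace. The modulus of the determinant does not change, and all basis elements are bounded by $\sqrt D$ on $X$. Therefore
$$\limsup_{d\to\infty}\,(Dd)^{-1}\log V_d(X)\le n\log2+2^{-n-1}\log\varepsilon.$$
Now let $\varepsilon\to0$.
\end{proof}

We call a nondecreasing sequence of integers $R_k\ge0$, $k\ge1$, an {\it $\om$-sequence} if $\sum v_k<\infty$, where we always write
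$$v_k=2^{-k}\om(2^{R_k}),\qquad y_k=R_k-k,\qquad u_k=2^{y_k},\qquad R_0=-1.$$
Note that $y_{k+1}\ge y_k-1$.

Let $F=\sum h_p$ be a mapping into $\C^n$ as in Lemma \ref{L:dec}. Given $\zeta_1,\dots,\zeta_D\in S^m$, consider the formal expansion
$$\Delta(\lambda)=\det\Big[\Big(\sum_p\lambda_ph_p(\zeta_i)\Big)^b\Big]_{b,i}=\sum_\mu a_\mu\lambda^\mu$$
in the scalar variables $\lambda_0,\lambda_1,\dots$ We say that $\mu$ is a {\it $d$-exponent} if $a_\mu\ne0$ for some choice of the points.

\begin{Proposition}\label{P:crit}
If $F(S^m)$ is not pluripolar, then there is an $\om$-sequence with the following property. For each $K$ there are arbitrarily large $d$ and $d$-exponents $\mu$ such that
\begin{equation}\label{e:tail}
\sum_{p>R_{k-1}}\mu_p\le4n2^{-k}Dd,\qquad1\le k\le K+1.
\end{equation}
\end{Proposition}
\begin{proof}
By Lemma \ref{L:vdm} we can choose the points so that $|\sum a_\mu|\ge e^{-CDd}$. On the other hand,
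$$\sum_\mu|a_\mu|\exp\Big(\delta\sum_p\mu_p\om(2^p)\Big)\le D!\,\Big(1+\sum_p\|h_p\|_{S^m}e^{\delta\om(2^p)}\Big)^{nDd}\le e^{CDd}.$$
So for each $d$ there is a $d$-exponent with $\sum\mu_p\om(2^p)\le CDd$. Also $\sum\mu_p=\sum|b|\le nDd$. Pass to a subsequence along which $\mu_p/(nDd)\to\varepsilon_p$ for all $p$. Then $\sum\varepsilon_p\om(2^p)<\infty$. Since $\om(2^p)\to\infty$, the convergence also holds in $\ell^1$.

For $t>0$ let $Q(t)$ be the least integer $R\ge0$ with $\sum_{p>R}\varepsilon_p\le t$, and put $R_k=Q(2^{-k})$. Then \eqref{e:tail} holds for large $d$ in the subsequence. The function $Q$ is nonincreasing and takes each value $p\ge1$ on an interval of length $\varepsilon_p$. Hence
$$\frac12\sum_kv_k\le\int_0^1\om(2^{Q(t)})\,dt\le\om(1)+\sum_p\varepsilon_p\om(2^p)<\infty.$$
\end{proof}

\section{Lacunary series}\label{S:lac}
All our non-pluripolar examples come from the next proposition.

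\begin{Proposition}\label{P:lac}
Suppose that to each pair $\alpha=(\ell,k)$, $1\le\ell\le n$, $k\ge1$, are assigned integers $1\le i(\alpha)\le m$ and $p(\alpha)\ge0$, so that the pairs $(i(\alpha),p(\alpha)-k)$ are all distinct and
$$\sum_\alpha2^{-k}\om(2^{p(\alpha)})<\infty.$$
Let $\rho_{\ell ip}=e^{-\om(2^p)}\sum2^{-k}$, where the sum is over all $k$ with $i(\ell,k)=i$ and $p(\ell,k)=p$. Let $\xi_{\ell ip}$ be independent and uniformly distributed on $S$. Then the $\om$-lacunary mapping \eqref{e:lac} with $c_{\ell ip}=\rho_{\ell ip}\xi_{\ell ip}$ almost surely has non-pluripolar image.
\end{Proposition}
\begin{proof}
We first treat the $c_{\ell ip}$ as indeterminates. Let $d=2^K$, and let $\mathcal A$ be the set of the $nK$ pairs $\alpha=(\ell,k)$ with $k\le K$. For $\alpha\in\mathcal A$ and $J\subset\mathcal A$ put
$$\Phi_\alpha=F_\ell^{2^{K-k}},\quad Z_\alpha=z_{i(\alpha)}^{2^{K-k+p(\alpha)}},\quad\Phi_J=\prod_{\alpha\in J}\Phi_\alpha,\quad Z_J=\prod_{\alpha\in J}Z_\alpha.$$
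The $Z_\alpha$ are distinct by hypothesis. By the uniqueness of binary expansions, the $Z_J$ are $D$ distinct monomials and the $\Phi_J$ are the $D$ functions $F^b$. Let $\Delta_K$ be the determinant whose $(J,J')$ entry is the coefficient of $Z_{J'}$ in $\Phi_J$. It is a polynomial with integer coefficients in finitely many $c_{\ell ip}$. We claim that the coefficient of
\begin{equation}\label{e:mon}
\Big(\prod_{\alpha=(\ell,k)\in\mathcal A}c_{\ell\, i(\alpha)\,p(\alpha)}^{\,2^{K-k}}\Big)^{D/2}
\end{equation}
in $\Delta_K$ is odd.

We compute modulo $2$, where
$$\Phi_\alpha\equiv\sum_{i,p}c_{\ell ip}^{2^{K-k}}z_i^{2^{K-k+p}}.$$
Let $T$ be the matrix whose $(\alpha,\beta)$ entry is the coefficient of $Z_\beta$ in this series. The exponents of a product of $s$ monomials of the form $z_i^{2^q}$ have altogether at most $s$ nonzero binary digits, and exactly $s$ only if the factors are distinct. So the $(J,J')$ entry vanishes if $|J'|>|J|$. If $|J'|=|J|$, it is the permanent of the $J\times J'$ submatrix of $T$, which modulo $2$ is its determinant. Thus our matrix is block triangular, and its diagonal blocks are the exterior powers $\bigwedge^sT$. Since $\det\bigwedge^sT=(\det T)^{\binom{nK-1}{s-1}}$ for $s\ge1$, we obtain
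$$\Delta_K\equiv(\det T)^{D/2}\pmod2.$$
Different nonzero terms in the expansion of $\det T$ are different monomials. Indeed, the binary digit $2^{K-k}$ occurs in the exponent of $c_{\ell ip}$ for exactly one pair $(i,p)$, and this pair determines the column used in the row $(\ell,k)$. So the product of the diagonal entries occurs in $\det T$ with coefficient $1$. As $D/2$ is a power of $2$, the claim follows.

Now let $c=\rho\xi$. Lemma \ref{L:mah}, applied to \eqref{e:mon}, shows that the expected value of $-(Dd)^{-1}\log|\Delta_K|$ is at most
$$\frac12\sum_\alpha2^{-k}\big(\om(2^{p(\alpha)})+k\log2\big)<\infty.$$
Since $|F_\ell|\le1$ on $S^m$, the inequalities of Bessel and Hadamard give $|\Delta_K|\le1$. By Fatou's lemma, $\limsup_K(Dd)^{-1}\log|\Delta_K|>-\infty$ almost surely. Finally,
$$\Delta_K=\int_{(S^m)^D}\det[\Phi_J(\zeta_{J'})]_{J,J'}\prod_{J'}\overline{Z_{J'}(\zeta_{J'})}\,d\zeta,$$
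so $|\Delta_K|\le V_d(F(S^m))$. By Lemma \ref{L:vdm} the image is not pluripolar.
\end{proof}

\section{Images of tori}\label{S:im}
Theorem \ref{T:int}(a) rests on two lemmas about the growth of $\om$-sequences.

\begin{Lemma}\label{L:sum}
The $\om$-sequence of Proposition \ref{P:crit} satisfies
$$U_K:=\sum_{k\le K}u_k\ge c\,2^{\theta K},\qquad K\ge1.$$
\end{Lemma}
\begin{proof}
Fix $K$ and an integer $s\ge1$, and take $\mu$ as in \eqref{e:tail}. Give $\lambda_p$ the degree $\kappa2^p$ if $p\le R_K$, and the degree $s$ otherwise. Then $\lambda^\mu$ has degree
$$W\le CDd\,(U_K+s2^{-K}).$$
Choose a finitely supported $\lambda$ at which the homogeneous part of $\Delta$ of degree $W$ does not vanish. For $w\in\C^n$ put
$$\Phi(\tau,z,w)=\sum_{p\le R_K}\tau^{\kappa2^p}\lambda_ph_p(z)+\tau^sw,\qquad\Phi^b=\sum_{x=(a,e)}\gamma_{bx}(\tau)z^aw^e.$$
Below, order means the order in $\tau$ at $0$. The polynomial $\gamma_{bx}$ has order at least $\|a\|+s|e|$. If $w_i=\sum_{p>R_K}\lambda_ph_p(\zeta_i)$, then $\det[\Phi(\tau,\zeta_i,w_i)^b]$ has order at most $W$. By the Cauchy--Binet formula, so does some $D\times D$ minor of $[\gamma_{bx}]$. Among the minors of least order choose one whose set of columns $\mathcal X\subset\mathbb Z^{m+n}$ has the lexicographically largest sum. Then
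\begin{equation}\label{e:W}
\sum_{(a,e)\in\mathcal X}(\|a\|+s|e|)\le W.
\end{equation}

We claim that $\mathcal X$ spans a subspace of dimension at most $n$. For a nonzero Laurent polynomial $P$ in $(z,w)$ over the field $\C(\tau)$, let $\operatorname{in}P$ be the lexicographically largest exponent among those whose coefficients have the least order. Then $\operatorname{in}(PQ)=\operatorname{in}P+\operatorname{in}Q$, and polynomials with distinct values of $\operatorname{in}$ are linearly independent over $\C(\tau)$. For $x\in\mathcal X$ let $P_x$ be the $\C(\tau)$-linear combination of the $\Phi^b$ which has coefficient $1$ at $x$ and $0$ at the other points of $\mathcal X$. By Cramer's rule, its coefficient at $x'\notin\mathcal X$ is, up to sign, the minor with $x$ replaced by $x'$ divided by the chosen minor. Our choice of $\mathcal X$ therefore gives $\operatorname{in}P_x=x$. If $n+1$ points of $\mathcal X$ were linearly independent, the monomials in the corresponding $P_x$ would have distinct values of $\operatorname{in}$, so these $P_x$ would be algebraically independent over $\C(\tau)$. This is impossible, as they are polynomials in $\Phi_1,\dots,\Phi_n$. The claim is proved.

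It follows that $\mathcal X$ projects injectively to some set of $n$ coordinates. By \eqref{e:W}, at least half of its points satisfy $\|a\|+s|e|\le A:=2W/D$. Since $A/s+1\le2A+1$, counting these points gives
$$d^n/2\le(2A+1)^m(A/s+1)^{N}.$$
Letting $d\to\infty$ we get $s^{N/n}\le C_1(U_K+s2^{-K})$, with $C_1$ independent of $s$ and $K$. For large $K$ take $s=\lfloor(2^K/2C_1)^{n/m}\rfloor$. Then $2C_1U_K\ge s^{N/n}$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{L:seq}
If \eqref{e:int} fails, there is an $\om$-sequence such that for all $K\ge1$ and all integers $Y\ge y_K$,
\begin{equation}\label{e:count}
\#\{k\le K:\,y_k\le Y\}\le K-\max\{\theta K-Y,0\}.
\end{equation}
\end{Lemma}
\begin{proof}
Choose $0<r_j\le t_j$ with $\om(r_j)/r_j\le2\om_*(t_j)/t_j$. Let $p_j=\lfloor\log_2r_j\rfloor$ and $k_j=p_j-\lceil\theta j\rceil\le j$. Then $2^{-k_j}\om(2^{p_j})\le8x_j$. As $\sum x_j<\infty$ and $\om\ge1$, we have $k_j\to\infty$. Let $R_k$ be the maximum of a large fixed integer $R$ and of all $p_j$ with $k_j\le k$. Then
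$$\sum_kv_k\le\om(2^R)+\sum_j\sum_{k\ge k_j}2^{-k}\om(2^{p_j})\le\om(2^R)+16\sum_jx_j<\infty.$$
For every $K$ there is $k\le K$ with $y_k\ge\theta K$: take $k=k_K$ if $k_K\ge1$, and $k=1$ for the finitely many other $K$. Since $y_{k+1}\ge y_k-1$ and $y_K\le Y$, each integer in $(Y,\lceil\theta K\rceil]$ occurs among $y_1,\dots,y_K$. This proves \eqref{e:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}(a)]
Suppose that $F\in\B(\om)$ has non-pluripolar image. We show that $\sum x_j<\infty$. This is clear if $\om$ is bounded. Otherwise take the sequence and the constant $c$ of Lemma \ref{L:sum}, and set $U_0=0$. By \eqref{e:star} with $r=2^{R_k}$,
$$x_j\le v_k2^{k-j}+2^{\theta j}v_k/u_k\qquad\text{for all }j,k.$$
The interval $(c2^{\theta(j-1)},c2^{\theta j}]$ is covered by the intervals $(U_{k-1},U_k]$ with $k\le j$. Let $l_{jk}$ be the lengths of the intersections. Averaging the last inequality with weights proportional to $l_{jk}$, we get
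$$x_j\le\sum_{k\le j}v_k2^{k-j}+C\sum_kl_{jk}v_k/u_k.$$
Since $\sum_jl_{jk}\le u_k$, it follows that $\sum x_j\le C\sum v_k<\infty$.

Conversely, suppose that \eqref{e:int} fails, and take the sequence of Lemma \ref{L:seq}. We want to assign to the pairs $(\ell,k)$, $1\le\ell\le n$, distinct pairs of integers $(i,y)$ with $1\le i\le m$ and $-k\le y\le y_k$. By Hall's theorem for families of finite sets \cite{H}, this can be done provided that any finitely many pairs $(\ell,k)$ have together at least as many options.

Split the union of the corresponding intervals $[-k,y_k]$ into maximal intervals of integers. Each of these has the form $[-K,Y]$ with $y_K\le Y$, and it offers $m(K+Y+1)$ options. By \eqref{e:count}, the number of pairs $(\ell,k)$ with $[-k,y_k]\subset[-K,Y]$ is at most
$$nK-n\max\{\theta K-Y,0\}\le nK-m(\theta K-Y)=m(K+Y).$$
So the assignment exists. Proposition \ref{P:lac} now applies with $p(\ell,k)=k+y\in[0,R_k]$.
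\end{proof}

\section{Graphs}\label{S:gr}
For graphs the $\om$-sequence obeys further restrictions. For an integer $y$ put
$$A_y=\{k\ge1:\,y_k\le y\},\qquad\sigma_y=2^{-y}\sum_{k\in A_y}u_k.$$

\begin{Lemma}\label{L:gap}
Let $F=(z,f)$ in Proposition \ref{P:crit}. Then for all $y\ge\max\{0,y_1\}$ the set $A_y$ is finite and
\begin{equation}\label{e:gap}
\theta|A_y|\le y+C\log(\sigma_y+2).
\end{equation}
\end{Lemma}
\begin{proof}
Fix $K\in A_y$, and let $A=A_y\cap[1,K]$, $\sigma=2^{-y}\sum_Au_k$. Note that $1\in A$. Call the maximal intervals of $\{1,\dots,K\}\setminus A$ {\it gaps}. If $[k',k'')$ is a gap, then $y_{k''}=y$. So the number $r$ of gaps is at most $\sigma$.

Partition the positive integers into blocks $I$: the single points of $A$, the gaps, and the tail $(K,\infty)$. Let $H_I=\sum\lambda_ph_p$, where $R_{\min I-1}<p\le R_{\max I}$ for a finite block and $p>R_K$ for the tail. If $I$ is a gap or the tail, only the last $N$ components of $H_I$ can be nonzero.

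Take $\mu$ as in \eqref{e:tail}. By multilinearity, $\Delta(\lambda)$ is a linear combination of determinants whose rows are the values of functions $\prod_IH_I^{e_I}$, with multi-indices $e_I$ depending on the row. Each of these determinants is homogeneous in the variables $\lambda_p$ of each block, and one of them contains $\lambda^\mu$. Hence for some finitely supported $\lambda$ there are $D$ linearly independent functions $\prod_IH_I^{e_I}$ on $S^m$ for which the average of $|e_I|$ is at most $4n2^{-\min I}d$, for every $I$.

Let $\Lambda=8n(r+2)$. By Markov's inequality, used $r+2$ times, at least half of these functions satisfy
$$\sum_{k\in A}2^{R_k}|e_{\{k\}}|<\Lambda\sigma2^yd,\qquad|e_I|<\Lambda2^{-\min I}d\ \text{ for the gaps and the tail}.$$
For a gap $I=[k',k'')$, divide each of the last $N$ entries of $e_I$ by $\lceil\Lambda2^{-k''}d\rceil$ with remainder. There are at most $2^{N|I|}$ possible vectors of quotients. The remainders are at most $\Lambda2^{-k''}d$, and $\deg H_I\le\kappa2^{y+k''}$. So the factors coming from $A$ and from all the remainders multiply to a trigonometric polynomial of degree at most
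$$\kappa\Lambda(\sigma+Nr)2^yd\le\kappa n\Lambda\sigma2^yd.$$
The remaining factor is determined by the quotients and by the exponent of the tail. Counting dimensions, we obtain
$$d^n/2\le2^{N(K-|A|)}\,(\Lambda2^{-K}d+1)^N\,(2\kappa n\Lambda\sigma2^yd+1)^m.$$
As $d\to\infty$ this gives $2^{N|A|}\le2\Lambda^n(2\kappa n\sigma2^y)^m$. Thus $\theta|A|\le y+C\log(\sigma+2)$, with $C$ independent of $y$ and $K$. Since $\sigma\le|A|$, the set $A_y$ is finite, and we may take $K=\max A_y$.
\end{proof}

The next lemma removes the logarithmic term. It is proved at the end of the section.

\begin{Lemma}\label{L:perm}
If an $\om$-sequence satisfies the conclusion of Lemma \ref{L:gap}, then the series in \eqref{e:perm} converges for some permutation $\pi$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:perm}]
If \eqref{e:perm} holds for all $\pi$, then $\om$ is unbounded, and all graphs are pluripolar by Proposition \ref{P:crit} and Lemmas \ref{L:gap} and \ref{L:perm}.

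Suppose that the series converges for some $\pi$. For $\ell\le m$ put $i(\ell,k)=\ell$ and $p(\ell,k)=0$. For $\ell>m$ write
$$N(\pi(k)-1)+(\ell-m)=my+i,\qquad1\le i\le m,$$
so that $0\le y\le\theta\pi(k)$, and put $i(\ell,k)=i$, $p(\ell,k)=k+y$. The hypotheses of Proposition \ref{P:lac} hold. The first $m$ components of the resulting mapping are nonzero multiples of $z_1,\dots,z_m$. Hence the last $N$ components form an $\om$-lacunary mapping with non-pluripolar graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}(b)]
Sufficiency follows from part (a). If \eqref{e:int} fails, take the sequence of Lemma \ref{L:seq}. Since $\theta\ge1$, the right side of \eqref{e:count} is at most $Y/\theta$. So $|A_Y|\le Y/\theta$ whenever $A_Y\ne\emptyset$. List the indices $k$ in order of increasing $y_k$, and let $\pi(k)$ be the position of $k$. Then $k+\theta\pi(k)\le R_k$, so the series in \eqref{e:perm} converges and Theorem \ref{T:perm} applies.
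\end{proof}

\begin{proof}[Proof of Lemma \ref{L:perm}]
We will increase a few of the $y_k$ at each level $y$ where $\sigma_y$ is large. Call $\sum_{j\in J}u_j$ the mass of a set $J$ of indices, and let $W_y=2^y\sigma_y$ be the mass of $A_y$. Call $y\ge\max\{0,y_1\}$ {\it crowded} if $\sigma_y\ge100$. For crowded $y$ put
$$G_y=\{j\in A_y:\,W_{y_j}>W_y/2\},\qquad g_y=\sum_{j\in G_y}v_j.$$
The set $G_y$ has mass at least $W_y/2$. So the set $G_y'$ of those $j\in G_y$ with $v_j/u_j\le4g_y/W_y$ has mass at least $W_y/4$. The indices with $R_j\le y$ have total mass at most $2^y$, and the indices in $A_y$ with a given value of $R_j$ have total mass at most $2^{y+1}$. Hence $R_j-y$ takes at least $\sigma_y/8-1/2\ge\sqrt{\sigma_y}+1$ distinct positive values on $G_y'$. Let $B_y$ consist of $\lceil\sqrt{\sigma_y}\,\rceil$ of these values. For all other $y$ let $B_y=\emptyset$.

If $k=R_j-y\in B_y$ with $j\in G_y'$, then $k\le j$, so $R_k\le R_j=k+y$. Thus $B_y\subset A_y$. Moreover, $2^{-k}\om(2^{k+y})=2^yv_j/u_j\le4g_y/\sigma_y$. Summing over crowded $y$, we get
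\begin{equation}\label{e:cost}
\sum_y\sum_{k\in B_y}2^{-k}\om(2^{k+y})\le8\sum_jv_j\sum_{y:\,j\in G_y}\sigma_y^{-1/2}.
\end{equation}
If $j\in G_y$, then $\sigma_y\ge2^{-y}W_{y_j}>\sigma_y/2\ge50$. So the inner sum on the right is dominated by a geometric series with sum less than $1$, and \eqref{e:cost} is finite. In particular, each $k$ lies in only finitely many $B_y$.

Let $y_k'$ be the maximum of $y_k$ and of all $y$ with $k\in B_y$. Then $\sum2^{-k}\om(2^{k+y_k'})<\infty$, and $\{k:y_k'<y\}\subset A_y\setminus B_y$. Since $C\log(\sigma+2)-\theta\sqrt\sigma$ is bounded above, \eqref{e:gap} gives
$$\theta\,\#\{k:\,y_k'<y\}\le y+C,\qquad y\ge\max\{0,y_1\}.$$
Hence $y_k'\to\infty$, and there is an integer $s\ge0$ such that $\theta\,\#\{j:y_j'\le y_k'\}\le y_k'+s$ for all $k$. List the indices $k\ge1$ in order of increasing $y'_{k+s}$, and let $\pi(k)$ be the position of $k$. Then $k+\theta\pi(k)\le(k+s)+y'_{k+s}$, so the series in \eqref{e:perm} converges.
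\end{proof}

\section{Quasianalytic and Gevrey classes}\label{S:cor}
\begin{proof}[Proof of Corollary \ref{C:beur}]
Let $\om(t)=\max\{1,-\log E_t(f)\}$, or $\om(t)=\max\{1,t\}$ if $E_t(f)=0$ for some $t$. Then $f\in\B(\om)$ and $\int_1^\infty\om(t)t^{-2}dt=\infty$.

If numbers $T_k>0$ satisfy $\om(T_k)\le2^k$ for $k\ge k_0$, then $\om(t)\le2^{k_0}+\sum_{k:\,T_k<t}2^k$, and therefore
\begin{equation}\label{e:beur}
\int_1^\infty\frac{\om(t)}{t^2}\,dt\le2^{k_0}+\sum_k\frac{2^k}{T_k}.
\end{equation}
If the series in \eqref{e:perm} converged, we could take $T_k=2^{k+\theta\pi(k)}$, and the right side would be finite. So Theorem \ref{T:perm} applies.
\end{proof}

We can now see that Theorem \ref{T:int}(b) fails when $\gamma:=m/n>1/2$. Let $1=r_0<r_1<\dots$, let $\om=1$ on $(0,1)$, and let $\om=r_k$ on $[r_k,r_{k+1})$. For $k\ge1$ we have $\om_*(t)\le\min\{r_k,tr_{k-1}/r_k\}$ on this interval. So the integral in \eqref{e:int} is at most $C+C\sum r_k^{1-2\gamma}r_{k-1}^{\gamma}$, which is finite if $r_k$ grows fast enough. But $\int^\infty\om(t)t^{-2}dt=\infty$, so all graphs are pluripolar.

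\begin{proof}[Proof of Corollary \ref{C:gev}]
(a) We have $C\{M_j\}\subset\B(\om_M)$. Our counterexamples are $\om_M$-lacunary, so they belong to $C\{M_j\}$.

(b) Let $\om$ be the associated weight, $\gamma=m/n$, and $\nu(t)=\#\{j\ge1:L_j\le t\}$. Taking $j=\nu(r)$ in the definition of $\om$ gives $\om(er)\ge\max\{1,\nu(r)\}$. Since $L_j/j$ is nondecreasing, $\nu(t)\le(t/r)(\nu(r)+1)$ for $r\le t$. Hence $\om_*(et)\ge\nu(t)/2$. On the other hand, $\om(t)\le1+\sum_j\log^+(t/L_j)$. Now
$$\gamma\int_0^\infty\frac{\nu(t)}{t^{1+\gamma}}\,dt=\sum_jL_j^{-\gamma}=\gamma^2\int_0^\infty\sum_j\log^+\frac t{L_j}\,\frac{dt}{t^{1+\gamma}}.$$
If the sum diverges, \eqref{e:int} holds. If it converges, so does the series in \eqref{e:perm} for the identity permutation, and we get a lacunary power series with non-pluripolar graph.

(c) If $ms>n$, use the graph from (b). If $ms\le n$, we may assume that $s=n/m>1$. Multiplying local parametrizations by cutoff functions of Gevrey order $s$ and extending them periodically, we cover the submanifold by countably many sets $F(S^m)$ with $F\in G\{j^s\}$. These are pluripolar by (b), and so is their union.
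\end{proof}

{\bf Final remark.} Corollary \ref{C:beur} remains true if $S^m$ is replaced by any compact set $X\subset\C^m$, and $E_t(f)$ by the distance to the rational mappings of degree at most $t$ whose denominators have no zeros on $X$. This contains the theorem of \cite{II1} on Gonchar's class.

Indeed, Lemma \ref{L:dec} and Proposition \ref{P:crit} hold with rational $h_p$, with the same proofs. In the proof of Lemma \ref{L:gap} there are at most $2|A|$ blocks, and $H_I$ has degree at most $C2^{R_{\max I}}$ for each finite block. Take $\Lambda=16n|A|$ and impose $|e_I|<\Lambda2^{-\min I}d$ on every block. At least half of the functions satisfy these conditions. The products of the factors coming from $A$ and from the remainders then have a common denominator, and numerators of degree at most $C\Lambda|A|2^yd$. The same dimension count gives $\theta|A|\le y+C\log(|A|+2)$. So $|A_y|=O(y)$ and $\sum2^{-y_k}<\infty$. By \eqref{e:beur} with $T_k=2^{R_k}$, a non-pluripolar graph therefore forces $\int^\infty\om(t)t^{-2}dt<\infty$.

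\end{document}
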